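\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\wap}{\operatorname{WAP}}
\newcommand{\ap}{\operatorname{AP}}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\dc}{/\!\!/}

\begin{document}

\title{Weakly almost periodic functions on hypergroups and invariant means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the weakly almost periodic functions on a hypergroup need not admit
an invariant mean.  Indeed, a mean can fail to exist even on the almost periodic
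functions, and this happens for arbitrarily small deformations of the infinite
dihedral group.  We then give two criteria for existence.  Ryll-Nardzewski's
theorem extends to every hypergroup for which the measures
$\delta_x*\delta_{\bar x}$ keep a fixed proportion of their mass in one compact
set, and so to all discrete hypergroups with bounded Haar weights.  For the double
coset hypergroup of a semisimple group $G$ over a local field, with respect to an
arbitrary compact subgroup $M$, we give a complete answer: a mean exists exactly
when $M$ is transitive on a certain flag variety of $G$, determined by how the
translates of $M$ meet the Bruhat cells.
\end{abstract}

\section{Introduction}

If $G$ is a locally compact group, then the space $\wap(G)$ of weakly almost
periodic functions carries exactly one invariant mean, whether or not $G$ is
amenable.  For coefficients of unitary representations this goes back to Godement,
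\cite{god}, and the general case is a consequence of the fixed point theorem of
Ryll-Nardzewski, \cite{rn}; see \cite[Chapter~4]{bjm} for an account.  In terms of
representations, it says that every non-empty, weakly compact, convex, invariant
set in a bounded Banach space representation of $G$ contains a fixed vector.

In this paper we ask what remains of this for hypergroups, \cite{bh,jew}.  These
are spaces $K$ in which the ``product'' of two points is a probability measure,
with an identity and an involution which replaces the inverse.  A basic example is
the space $G\dc M$ of double cosets of a compact subgroup $M$ of $G$.  Almost
periodic functions on hypergroups were studied by Lasser, \cite{las}, and weakly
almost periodic functions by Wolfenstetter, \cite{wol}; for invariant means and
fixed point properties see Skantharajah, \cite{ska}, and also \cite{tah}.  There is
an invariant mean on $\wap(K)$ when $K$ is a group, and when $K$ is amenable, for
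example compact or commutative.  Whether there is always such a mean has, as far
as we know, remained open.

We show that the answer is negative, already for the smaller space $\ap(K)$ of
almost periodic functions (Theorem~\ref{thm:counter}).  The counter-example is
elementary: it is the hypergroup formed by the Hecke algebra of the infinite
dihedral group, for any parameter $q>1$.  Most of the paper is therefore concerned
with deciding when a mean does exist.

What goes wrong is that translation by $x$ need not be undone, even partially, by
translation by $\bar x$.  Our first positive result, Theorem~\ref{thm:rn}, says that
a little cancellation is enough.  If there is a compact set $Q$ with
$\inf_x(\delta_x*\delta_{\bar x})(Q)>0$, then $\wap(K)$ has a unique invariant
mean.  This contains the case of groups.  It does not follow from the classical
fixed point theorem, which needs the action to be distal, whereas translation
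operators on even a finite hypergroup can have a kernel.  As in the proof of
Namioka and Asplund, \cite{na}, we use small slices of weakly compact sets, but
distality is replaced by an argument with the involution.

Our second result, Theorem~\ref{thm:main}, treats $G\dc M$ where $G$ is semisimple
over a local field and $M$ is any compact subgroup.  We attach to $M$ a parabolic
subgroup $P_{I(M)}$, and prove that $\wap(G\dc M)$ has an invariant mean if and
only if $\ap(G\dc M)$ does, if and only if $G=MP_{I(M)}$.  This should be compared
with Veech's theorem, \cite{vee}, that for a non-compact connected simple Lie group
with finite centre, $\wap(G)$ is just $C_0(G)\oplus\mathbb C1$.  After passing to
double cosets, a whole flag variety can appear in the almost periodic functions.

We proceed as follows.  Section~\ref{sec:note} fixes notation.  In
Section~\ref{sec:means} we translate the problem into one about fixed points, and
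give the counter-example.  The fixed point theorem is proved in
Section~\ref{sec:rn}, and the classification for double coset hypergroups in
Section~\ref{sec:dc}.  In the last section we work out what the classification
says for open subgroups, for groups of rank one, and in some examples of higher
rank.

\section{Notation and setting}\label{sec:note}

We use hypergroups in the sense of Jewett, \cite{jew}; see also
\cite[Chapter~1]{bh}.  Only the following properties will be needed.  A hypergroup
$K$ is a locally compact Hausdorff space, and the set $\prob(K)$ of Radon
probability measures has an associative convolution, with identity $\delta_e$ for
a point $e\in K$.  For $f\in C_b(K)$ the function
$f(x*y)=\int f\,d(\delta_x*\delta_y)$ is continuous on $K\times K$, and
\[ \int f\,d(\mu*\nu)=\iint f(x*y)\,d\mu(x)\,d\nu(y)
   \qquad (\mu,\nu\in\prob(K)). \]
There is an involutive homeomorphism $x\mapsto\bar x$, whose extension to measures
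satisfies $\overline{\mu*\nu}=\bar\nu*\bar\mu$, and $e$ is in the support of
$\delta_x*\delta_y$ if and only if $y=\bar x$.  When $K$ is discrete, its
\emph{Haar weights} are the numbers $1/(\delta_{\bar x}*\delta_x)(\{e\})$.

Define translations by $(L_xf)(y)=(R_yf)(x)=f(x*y)$.  Left and right translations
commute.  A function $f\in C_b(K)$ belongs to $\ap(K)$, respectively $\wap(K)$, if
$\{R_yf:y\in K\}$ is relatively compact in the norm, respectively weak, topology of
$C_b(K)$.  Using left translates gives the same spaces: for $\ap(K)$ this is
elementary, and for $\wap(K)$ it follows from Grothendieck's double limit
criterion, \cite{gro}.  Both spaces are closed and self-adjoint, and contain the
constants.

Recall Krein's theorem, that the closed convex hull of a weakly compact subset of a
Banach space is weakly compact.  So for $f\in\wap(K)$ the closed convex hull $C_f$
of $\{R_yf:y\in K\}$ is weakly compact, and hence the weak and pointwise topologies
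agree on $C_f$.  It follows that $y\mapsto R_yf$ is weakly continuous, and that for
$\mu\in\prob(K)$ the weak integral $R_\mu f=\int R_yf\,d\mu(y)$ exists in $C_f$.
By associativity $R_yR_zf=R_{\delta_y*\delta_z}f$.  In particular $\wap(K)$, and
similarly $\ap(K)$, is invariant under translations on both sides.

A \emph{mean} on such a space is a positive linear functional $\mf m$ with
$\mf m(1)=1$.  By Hahn--Banach, any mean is a weak$^*$-limit of finitely supported
probability measures.  It is \emph{left invariant} if $\mf m(L_xf)=\mf m(f)$ for all
$x$ and $f$, and similarly on the right.  The involution of $K$ exchanges left and
right invariant means, so for questions of existence the side does not matter.

\section{Invariant means and fixed points}\label{sec:means}

The link between means and fixed points is much the same as for groups.  We give
the short proofs, as the usual references treat semigroups only.

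\subsection{Representations}

\begin{definition}
A \emph{weakly almost periodic representation} of $K$ on a Banach space $E$ is a
map $\pi:K\rightarrow\mc B(E)$ with $\pi(e)=1$ such that:
\begin{enumerate}
\item for each $\xi\in E$, the map $x\mapsto\pi(x)\xi$ is weakly continuous and has
relatively weakly compact range;
\item $\pi(x)\pi(y)\xi=\int\pi(z)\xi\,d(\delta_x*\delta_y)(z)$, as a weak integral,
for all $x,y\in K$ and $\xi\in E$.
\end{enumerate}
An \emph{invariant set} is a non-empty, weakly compact, convex $C\subseteq E$ with
$\pi(x)C\subseteq C$ for all $x$.  We say that $K$ has the \emph{fixed point
property} if every invariant set, in every such representation, contains a vector
fixed by all $\pi(x)$.
\end{definition}

By uniform boundedness, $\|\pi\|=\sup_x\|\pi(x)\|$ is finite.  For
$\mu\in\prob(K)$ the weak integral $\pi(\mu)\xi=\int\pi(x)\xi\,d\mu(x)$ defines an
operator of norm at most $\|\pi\|$ which preserves every invariant set, and
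$\pi(\mu*\nu)=\pi(\mu)\pi(\nu)$.  The closed convex hull of an orbit is an
invariant set.  We saw in Section~\ref{sec:note} that $R$ is a weakly almost
periodic representation on $\wap(K)$.

\begin{lemma}\label{lem:mean_fix}
If $\wap(K)$ has a left invariant mean, then $K$ has the fixed point property.  If
$\ap(K)$ has a left invariant mean, then every norm compact invariant set contains
a fixed vector.
\end{lemma}
\begin{proof}
Let $C$ be an invariant set for $\pi$, and pick $\xi\in C$.  For $\omega\in E^*$
set $f_\omega(x)=\ip{\omega}{\pi(x)\xi}$.  Then $R_yf_\omega$ is the image of
$\pi(y)\xi$ under the bounded linear map
$E\rightarrow C_b(K);\ \zeta\mapsto\ip{\omega}{\pi(\cdot)\zeta}$.  So
$f_\omega\in\wap(K)$, and $f_\omega\in\ap(K)$ if $C$ is norm compact.  Write the
mean $\mf m$ as a limit of finitely supported probability measures $\mu_i$, and let
$\eta\in C$ be a weak cluster point of $(\pi(\mu_i)\xi)$.  Then
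$\ip{\omega}{\eta}=\mf m(f_\omega)$ for all $\omega$, and so
\[ \ip{\omega}{\pi(x)\eta}=\mf m(f_{\pi(x)^*\omega})=\mf m(L_xf_\omega)
   =\ip{\omega}{\eta} \qquad (x\in K,\ \omega\in E^*). \qedhere \]
\end{proof}

\begin{proposition}\label{prop:equiv}
The space $\wap(K)$ has a left invariant mean if and only if $K$ has the fixed
point property.  In this case the mean is unique, and is also right invariant.
\end{proposition}
\begin{proof}
Suppose that $K$ has the fixed point property.  Let $f_1,\ldots,f_n\in\wap(K)$ and
$\epsilon>0$, and let $R$ act diagonally on $\wap(K)^n$.  The closed convex hull of
the orbit of $(f_1,\ldots,f_n)$ contains a fixed vector.  A fixed function $f$ is
constant, as $f(y)=(R_yf)(e)=f(e)$.  Hence there is a finitely supported
$\mu\in\prob(K)$ such that each $R_\mu f_j$ is within $\epsilon$ of a constant.
Then
\[ |\mu(L_xf_j)-\mu(f_j)| = |(R_\mu f_j)(x)-(R_\mu f_j)(e)|\leq 2\epsilon
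   \qquad (x\in K,\ 1\leq j\leq n). \]
A weak$^*$-cluster point of these measures, as the finite set grows and
$\epsilon\rightarrow0$, is a left invariant mean.  The converse is
Lemma~\ref{lem:mean_fix}.

Now let $\mf m=\lim_i\mu_i$ be any left invariant mean, with each $\mu_i$ a
finitely supported probability measure, and let $\mf n$ be any right invariant
mean.  For $f\in\wap(K)$ we have that $R_{\mu_i}f\rightarrow\mf m(f)1$ pointwise,
and so weakly, as the net lies in $C_f$.  Thus
$\mf n(f)=\lim_i\mf n(R_{\mu_i}f)=\mf m(f)$.  As the involution provides at least
one such $\mf n$, both remaining claims follow.
\end{proof}

\subsection{A counter-example}

Let $D=\langle s,t\mid s^2=t^2=e\rangle$ be the infinite dihedral group, with word
length $\ell$, and let $q\geq1$ be real.  The Hecke algebra of $D$, see
\cite[Chapter~7]{hum}, is the universal unital algebra with generators $T_s,T_t$
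and relations $T_r^2=(q-1)T_r+q$ for $r=s,t$.  It has the basis
$T_w=T_{r_1}\cdots T_{r_n}$, where $w=r_1\cdots r_n$ is the reduced word for
$w\in D$.  Put $\theta=1/q$ and $\delta_w=\theta^{\ell(w)}T_w$.  Then, for $r=s,t$,
\[ \delta_r*\delta_w=\begin{cases} \delta_{rw} & \text{if }\ell(rw)>\ell(w),\\
   \theta\delta_{rw}+(1-\theta)\delta_w & \text{if }\ell(rw)<\ell(w).\end{cases} \]
By induction on $\ell(v)$, each $\delta_v*\delta_w$ is a finitely supported
probability measure, whose mass at $e$ is $\theta^{\ell(w)}$ if $v=w^{-1}$, and zero
otherwise.  The map $\delta_w\mapsto\delta_{w^{-1}}$ is the anti-automorphism which
fixes the generators.  So we obtain a discrete hypergroup $D_q$, with Haar weights
$q^{\ell(w)}$, and $D_1$ is the group $D$.

\begin{theorem}\label{thm:counter}
For $q>1$ there is no left or right invariant mean on $\ap(D_q)$, and hence none on
$\wap(D_q)$.
\end{theorem}
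\begin{proof}
The matrices
\[ \pi(s)=\begin{pmatrix}1-\theta&1\\ \theta&0\end{pmatrix},\qquad
   \pi(t)=\begin{pmatrix}0&\theta\\ 1&1-\theta\end{pmatrix} \]
have trace $1-\theta$ and determinant $-\theta$.  So they satisfy
$\pi(r)^2=(1-\theta)\pi(r)+\theta$, and hence define a representation of the Hecke
algebra on $\mathbb C^2$ with $\delta_r\mapsto\pi(r)$.  They have non-negative
entries and column sums one, so the same is true of every $\pi(w)$.  Thus $\pi$ is
a weakly almost periodic representation of $D_q$, and the segment of probability
vectors is a norm compact invariant set.  The only probability vector fixed by
$\pi(s)$ is $(1,\theta)/(1+\theta)$, and the only one fixed by $\pi(t)$ is
$(\theta,1)/(1+\theta)$.  These differ as $\theta\neq1$, and the result follows
from Lemma~\ref{lem:mean_fix}.
\end{proof}

\begin{remark}
No such example can consist of contractions on a Hilbert space.  There an invariant
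set has a unique vector of least norm, which must be fixed; this is the averaging
argument used for quantum groups by Das and Daws, \cite[Section~4]{dd}.  Let
$\mc E(K)$ be the uniform closure of the coefficients of such representations.
Taking direct sums, the first part of the proof of Proposition~\ref{prop:equiv}
shows that $\mc E(K)$ has a left invariant mean, for every $K$.  Hence whenever
$\ap(K)$ has no invariant mean, it is not contained in $\mc E(K)$.
\end{remark}

\section{A fixed point theorem}\label{sec:rn}

In $D_q$, with $q>1$, the mass of $\delta_w*\delta_{\bar w}$ at the identity tends
to zero as $w$ grows.  In this section we show that in any counter-example, the
mass of $\delta_x*\delta_{\bar x}$ must escape from every compact set, for suitable
$x$.

Fix a weakly almost periodic representation $\pi$ of $K$ on $E$, and let $\mc S$ be
the closure of $\{\pi(\mu):\mu\in\prob(K)\}$ in the weak operator topology.  This
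is a bounded convex semigroup with separately continuous product, and it is compact
by Tychonoff's theorem.  It preserves every invariant set.  By Zorn's lemma, every
invariant set contains a minimal one.  The first lemma needs no hypothesis on $K$.

\begin{lemma}\label{lem:const}
Let $C$ be a minimal invariant set, and let $\eta\in C$.  There is $p\in\mc S$ with
$p\xi=\eta$ for all $\xi\in C$.
\end{lemma}
\begin{proof}
For $\xi\in C$ the set $\mc S\xi$ is invariant, and so equals $C$.  By
\cite[Theorem~1.3.11]{bjm}, the compact semigroup $\mc S$ contains an idempotent
$u$ such that $u\mc Su$ is a group with identity $u$.  This group is compact and
convex.  For $g\in u\mc Su$, a cluster point $g'$ of $(g+\cdots+g^n)/n$ lies in the
group and satisfies $gg'=g'$, so $g=u$.  Thus $u\mc Su=\{u\}$.

Given $\xi,\xi'\in C$, choose $v\in\mc S$ with $vu\xi=u\xi'$.  Then
$u\xi'=uvu\xi=u\xi$, so $u$ is constant on $C$.  Finally, choose $v'\in\mc S$ taking
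this constant value to $\eta$, and set $p=v'u$.
\end{proof}

Every non-empty weakly compact convex subset $C$ of a Banach space has a
\emph{strongly exposed} point $\eta$, by theorems of Lindenstrauss and Troyanski,
\cite{lin,tro}.  That is, there is $\omega\in E^*$ such that the affine function
$a(\xi)=\operatorname{Re}\ip{\omega}{\xi-\eta}$ is non-negative on $C$, and any
sequence $(\xi_n)$ in $C$ with $a(\xi_n)\rightarrow0$ converges to $\eta$ in norm.
The next lemma finds single points $z\in K$ such that both $z$ and $\bar z$ move
given vectors close to $\eta$.

\begin{lemma}\label{lem:both}
Let $C$ be a minimal invariant set, let $\eta\in C$ be strongly exposed, and let
$\zeta\in C$.  There is a sequence $(z_n)$ in $K$ with
$\pi(z_n)\pi(\bar z_n)\zeta\rightarrow\eta$ in norm.
\end{lemma}
\begin{proof}
Let $a$ be as above, and let $p$ be given by Lemma~\ref{lem:const}.  Choose a net
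$(\mu_i)$ in $\prob(K)$ with $\pi(\mu_i)\rightarrow p$.  Passing to a subnet, we may
suppose that also $\pi(\bar\mu_i)\rightarrow p'\in\mc S$.  The involution takes
$\mu_i*\bar\mu_j$ to $\mu_j*\bar\mu_i$, and so
\[ \int_K \big( a(\pi(z)\eta)+a(\pi(\bar z)\zeta) \big)\,d(\mu_i*\bar\mu_j)(z)
   = a\big(\pi(\mu_i)\pi(\bar\mu_j)\eta\big)
   + a\big(\pi(\mu_j)\pi(\bar\mu_i)\zeta\big). \]
For fixed $i$, the limit over $j$ of the right-hand side is
$a(\pi(\mu_i)p'\eta)+a(p\pi(\bar\mu_i)\zeta)$.  The second term is $a(\eta)=0$, and
the limit over $i$ of the first term is $a(pp'\eta)=a(\eta)=0$.

As the integrand is non-negative, there are $z_n\in K$ with
$a(\pi(z_n)\eta)\rightarrow0$ and $a(\pi(\bar z_n)\zeta)\rightarrow0$.  As $\eta$
is strongly exposed,
\[ \|\pi(z_n)\pi(\bar z_n)\zeta-\eta\|
   \leq \|\pi\|\,\|\pi(\bar z_n)\zeta-\eta\|+\|\pi(z_n)\eta-\eta\|\rightarrow0.
   \qedhere \]
\end{proof}

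\begin{theorem}\label{thm:rn}
Let $K$ be a hypergroup for which there are a compact set $Q\subseteq K$ and $c>0$
with $(\delta_x*\delta_{\bar x})(Q)\geq c$ for all $x\in K$.  Then $K$ has the fixed
point property, and so $\wap(K)$ has a unique invariant mean.
\end{theorem}
\begin{proof}
Let $C$ be a minimal invariant set, with $\eta$ and $a$ as above.  We show that
$C=\{\eta\}$.  For any $\zeta\in C$, with $(z_n)$ given by Lemma~\ref{lem:both},
\[ c\min_{k\in Q}a(\pi(k)\zeta)
   \leq\int_K a(\pi(x)\zeta)\,d(\delta_{z_n}*\delta_{\bar z_n})(x)
   = a\big(\pi(z_n)\pi(\bar z_n)\zeta\big)\rightarrow0. \]
So the compact set $Q_\zeta=\{k\in Q:a(\pi(k)\zeta)=0\}$ is non-empty.  If $\zeta$
is the average of $\zeta_1,\ldots,\zeta_n\in C$ then
$Q_\zeta=Q_{\zeta_1}\cap\cdots\cap Q_{\zeta_n}$, as $a$ is affine and non-negative
on $C$.  By compactness, there is $k\in Q$ with $a(\pi(k)\zeta)=0$ for all
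$\zeta\in C$.

Now let $\xi\in C$, and apply this to $\zeta=\pi(\bar k)\xi$.  We find that
\[ \int_K a(\pi(x)\xi)\,d(\delta_k*\delta_{\bar k})(x)=0. \]
The integrand is continuous and non-negative, and $e$ is in the support of the
measure.  So $a(\xi)=0$, that is, $\xi=\eta$.  The statement about means follows
from Proposition~\ref{prop:equiv}.
\end{proof}

\begin{corollary}\label{cor:bounded}
Let $K$ be a discrete hypergroup whose Haar weights are bounded on each finitely
generated subhypergroup.  Then $\wap(K)$ has a unique invariant mean.
\end{corollary}
\begin{proof}
Let $C$ be an invariant set.  By Theorem~\ref{thm:rn}, with $Q=\{e\}$, each
finitely generated subhypergroup fixes a non-empty, weakly closed subset of $C$.
These subsets have the finite intersection property, so $K$ fixes a point of $C$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:counter}, we cannot allow the Haar weights to grow
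exponentially in the word length, however small the rate.  We do not know whether
subexponential growth is enough.
\end{remark}

\section{Double coset hypergroups}\label{sec:dc}

Let $G$ be a locally compact group, and $M$ a compact subgroup with Haar
probability measure $\lambda$; we write $dm$ for $d\lambda(m)$.  The space $G\dc M$
of double cosets is a hypergroup for
\[ \delta_{MgM}*\delta_{MhM}=\int_M\delta_{MgmhM}\,dm, \]
see \cite[Section~8.2]{jew}.  We regard functions on, and representations of,
$G\dc M$ as $M$-bi-invariant maps on $G$.  Thus a representation satisfies
$\pi(g)\pi(h)=\int_M\pi(gmh)\,dm$.  It need not come from a representation of $G$,
which is why the classical theorem does not apply.

\subsection{Semisimple groups}

From now on, $G$ is the group of $k$-points of a connected semisimple algebraic
group over a local field $k$, archimedean or not.  We identify algebraic subgroups
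with their $k$-points, and use only the locally compact topology.  Let $A$ be a
maximal split torus, $P\supseteq A$ a minimal parabolic subgroup, and $N^-$ the
unipotent radical of the opposite parabolic.  Let $\Sigma$ be the set of simple
roots, and $W$ the Weyl group, with generators $s_\alpha$ for $\alpha\in\Sigma$.  We
use the same letter for an element of $W$ and a representative in $G$.  For
$I\subseteq\Sigma$ let $W_I=\langle s_\alpha:\alpha\in I\rangle$ and $P_I=PW_IP$,
so that $P_\emptyset=P$ and $P_\Sigma=G$.

We need the following standard facts, for which see \cite[Section~21]{bor},
\cite{bt} and \cite[Chapter~I]{mar}.
\begin{enumerate}
\item[(G1)] $G$ is unimodular, $P$ is amenable, and $G/P$ is compact and
metrisable.
\item[(G2)] $G$ is the disjoint union of the sets $N^-wP$ for $w\in W$, and $N^-P$
has Haar null complement.  Also $N^-P_I=\bigcup_{w\in W_I}N^-wP$.
\item[(G3)] If $w=s_{\alpha_1}\cdots s_{\alpha_n}$ is reduced then
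$PwP=(Ps_{\alpha_1}P)\cdots(Ps_{\alpha_n}P)$, and $Ps_\alpha P$ is dense in
$P_{\{\alpha\}}$.  Hence the closure of $PwP$ contains each $P_{\{\alpha_j\}}$.  The
group $P_I$ is generated by $P$ and the $P_{\{\alpha\}}$ with $\alpha\in I$.
\item[(G4)] There is $t\in A$ with $t^nut^{-n}\rightarrow e$ for all $u\in N^-$.  As
$A$ fixes each $wP\in G/P$, it follows that $t^ngP\rightarrow wP$ for all
$g\in N^-wP$.
\item[(G5)] $G=\Omega A^+\Omega$ for a compact set $\Omega$, where
$A^+=\{a\in A:|\alpha(a)|\geq1\ (\alpha\in\Sigma)\}$.
\item[(G6)] The set $\mc O_I=N^-P_I/P_I$ is open in $G/P_I$, and is
$A$-equivariantly homeomorphic to a finite-dimensional $k$-vector space on which
$A$ acts diagonally, by negative roots.
\end{enumerate}

If $M$ were spread evenly through $G$, then almost all of any translate of $M$ would
lie in the big cell $N^-P$.  The following definition records how far this fails.

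\begin{definition}\label{defn:IM}
For $g,h\in G$ and $w\in W$ set
\[ \lambda_w(g,h)=\lambda\big(\{m\in M:gmh\in N^-wP\}\big). \]
Call $w$ \emph{charged} if $\lambda_w(g,h)>0$ for some $g,h$.  Let $I(M)$ be the
set of $\alpha\in\Sigma$ such that $s_\alpha$ occurs in a reduced expression of a
charged element.
\end{definition}

By (G2) we have that $\sum_w\lambda_w(g,h)=1$, and $I(M)$ is the smallest set $I$
such that, for all $g,h\in G$,
\begin{equation}\label{eq:generic}
gmh\in N^-P_I\quad\text{for almost every }m\in M.
\end{equation}

\begin{theorem}\label{thm:main}
Let $M$ be any compact subgroup of $G$.  The following are equivalent:
\begin{enumerate}
\item\label{main:one} $\wap(G\dc M)$ has a left invariant mean;
\item\label{main:two} $\ap(G\dc M)$ has a left invariant mean;
\item\label{main:three} $M$ acts transitively on $G/P_{I(M)}$.
\end{enumerate}
\end{theorem}

That (\ref{main:one}) implies (\ref{main:two}) is clear.  We prove the other
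implications in the next two subsections, writing $I=I(M)$ throughout.

\subsection{Almost periodic functions from flag varieties}

Set $X=G/P_I$, and let $C(X)^M$ be the space of $M$-invariant continuous functions
on $X$.  For $g\in G$ define a contraction $T_g$ on $C(X)^M$ by
\[ (T_g\phi)(b)=\int_M\phi(gmb)\,dm \qquad (b\in X). \]

\begin{lemma}\label{lem:compact}
For $\phi\in C(X)^M$, the set $\{T_g\phi:g\in G\}$ is relatively norm compact, and
its closure contains the constant function $\phi(b)1$ for every $b\in X$.
\end{lemma}
\begin{proof}
Let $(g_n)$ be a sequence in $G$, and write $g_n=c_na_nd_n$ as in (G5).  Passing to
a subsequence, we may suppose that $c_n\rightarrow c$ and $d_n\rightarrow d$.  In
the coordinates of (G6), $a_n$ acts on $\mc O_I$ by a diagonal matrix whose entries
have absolute value at most one.  So we may also suppose that $(a_n)$ converges,
uniformly on compact subsets of $\mc O_I$, to a continuous map
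$\psi:\mc O_I\rightarrow\mc O_I$.

Let $b_n\rightarrow b$ in $X$.  By (\ref{eq:generic}), for almost every $m$ the
point $dmb$ lies in the open set $\mc O_I$, and for such $m$ we have that
$g_nmb_n\rightarrow c\psi(dmb)$.  By dominated convergence,
\[ (T_{g_n}\phi)(b_n)\rightarrow\int_M\phi\big(c\psi(dmb)\big)\,dm. \]
As this holds for every convergent sequence $(b_n)$ in the compact metrisable space
$X$, the functions $T_{g_n}\phi$ converge uniformly.  This proves the first claim.

Now let $b=gP_I$, and let $b'\in X$.  By (\ref{eq:generic}), for almost every $m$
we have that $mb'\in\mc O_I$, and then $gt^nmb'\rightarrow b$ by (G4).  So
$T_{gt^n}\phi\rightarrow\phi(b)1$ pointwise, and hence uniformly, by the first
claim.
\end{proof}

\begin{proof}[Proof that (\ref{main:two}) implies (\ref{main:three})]
Fix $b_0\in X$, and for $\phi\in C(X)^M$ set $f_\phi(g)=(T_g\phi)(b_0)$.  Then
$\phi\mapsto f_\phi$ is a unital linear contraction from $C(X)^M$ to $C_b(G\dc M)$,
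and
\[ (L_xf_\phi)(g)=\int_M\int_M\phi(xm'gmb_0)\,dm'\,dm=f_{T_x\phi}(g)
   \qquad(x,g\in G). \]
By Lemma~\ref{lem:compact}, $f_\phi\in\ap(G\dc M)$, and for each $b\in X$ the
constant $\phi(b)1$ is a uniform limit of left translates of $f_\phi$.  So a left
invariant mean $\mf m$ satisfies $\mf m(f_\phi)=\phi(b)$ for all $b$.  Hence every
$\phi\in C(X)^M$ is constant.  As $M$ is compact, such functions separate the
orbits of $M$, and so there is only one orbit.
\end{proof}

\subsection{Boundary maps}

For the converse, fix a weakly almost periodic representation $\pi$ of $G\dc M$ on
$E$, and an invariant set $C$.  Following Furstenberg's method, \cite{fur}, we use
the amenability of $P$ to map $G/P$ into $C$.  Here weak compactness makes the map
continuous, and this is essential for what follows.

\begin{lemma}\label{lem:boundary}
There is a weakly continuous map $\Phi:G\rightarrow C$, invariant under $M$ on the
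left and under $P$ on the right, such that
\begin{equation}\label{eq:equiv}
\pi(x)\Phi(g)=\int_M\Phi(xmg)\,dm\qquad(x,g\in G).
\end{equation}
\end{lemma}
\begin{proof}
Pick $\xi\in C$, and for $\omega\in E^*$ set $f_\omega(g)=\ip{\omega}{\pi(g)\xi}$.
Let $\mf n$ be a left invariant mean on $C_b(P)$.  As in
Lemma~\ref{lem:mean_fix}, for each $g$ there is $\Phi(g)\in C$ with
\[ \ip{\omega}{\Phi(g)}=\mf n\big(p\mapsto f_\omega(gp)\big)
   \qquad(\omega\in E^*). \]
Clearly $\Phi(mgp)=\Phi(g)$ for $m\in M$ and $p\in P$.

Let $\kappa\in C_c(G)$ be a probability density which is right $M$-invariant, and
write $\pi(\kappa)=\int_G\kappa(y)\pi(y)\,dy$.  Let $F$ be the set of all
functionals $\omega'=\pi(\kappa)^*\omega$, as $\kappa$ and $\omega$ vary.  As the
support of $\kappa$ shrinks to $M$, we have that $\pi(\kappa)\rightarrow1$ in the
weak operator topology.  So $F$ separates the points of $E$, and therefore induces
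the weak topology on the compact set $C$.  For $\omega'=\pi(\kappa)^*\omega$,
\[ f_{\omega'}(gp)=\int_G\int_M\kappa(y)f_\omega(ymgp)\,dm\,dy
   =\int_G\kappa(yg^{-1})f_\omega(yp)\,dy. \]
As translation is continuous on $L^1(G)$, the map
$G\rightarrow C_b(P);\ g\mapsto f_{\omega'}(g\,\cdot)$ is norm continuous.  So
$\ip{\omega'}{\Phi(\cdot)}$ is continuous for all $\omega'\in F$, and hence $\Phi$
is weakly continuous.  Norm continuity also allows us to exchange $\mf n$ with an
integral over $M$, so
\[ \ip{\omega'}{\pi(x)\Phi(g)}
   =\mf n\Big(p\mapsto\int_Mf_{\omega'}(xmgp)\,dm\Big)
   =\int_M\ip{\omega'}{\Phi(xmg)}\,dm \qquad (\omega'\in F). \]
As $F$ separates points, (\ref{eq:equiv}) follows.
\end{proof}

The pointwise limit of the maps $t^n$ on $G/P$ jumps as we pass from one Bruhat
cell to another, whereas any limit of the operators $\pi(x)$ is continuous.
Comparing the two gives a mean value property.

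\begin{lemma}\label{lem:mvp}
For all $g,g_0,h\in G$ we have that
$\Phi(g)=\sum_{w\in W}\lambda_w(g_0,h)\Phi(gw)$.
\end{lemma}
\begin{proof}
Fix $g$ and $g_0$, and let $T\in\mc B(E)$ be a cluster point, in the weak operator
topology, of the sequence $(\pi(gt^ng_0))$.  By (\ref{eq:equiv}),
\[ \pi(gt^ng_0)\Phi(h)=\int_M\Phi(gt^ng_0mh)\,dm. \]
If $g_0mh\in N^-wP$ then, by (G4), the integrand converges weakly to $\Phi(gw)$.  So
by dominated convergence,
\begin{equation}\label{eq:limit}
T\Phi(h)=\sum_{w\in W}\lambda_w(g_0,h)\Phi(gw)\qquad(h\in G).
\end{equation}
As $N^-P$ has null complement, Fubini's theorem shows that $\lambda_e(g_0,h)=1$ for
almost every $h\in G$.  Thus $T\Phi(h)=\Phi(g)$ for a dense set of $h$.  As $T$ is
bounded and linear, $h\mapsto T\Phi(h)$ is weakly continuous, and so
$T\Phi(h)=\Phi(g)$ for every $h$.  Now substitute this into (\ref{eq:limit}).
\end{proof}

\begin{proposition}\label{prop:factor}
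The map $\Phi$ is invariant under $P_I$ on the right.
\end{proposition}
\begin{proof}
Let $\omega\in E^*$ and $g_1\in G$, and set
$u=\operatorname{Re}\ip{\omega}{\Phi(\cdot)}$.  As $P_I/P$ is compact, $u$ attains a
maximum on the coset $g_1P_I$.  Let $Z\subseteq g_1P_I$ be the set of points where
it does so.  Then $Z$ is closed and non-empty, and $ZP=Z$.

Let $v\in W$ be charged, say $\lambda_v(g_0,h)>0$, and let $g\in Z$.  By
Lemma~\ref{lem:mvp},
\[ u(g)=\sum_{w\in W}\lambda_w(g_0,h)u(gw). \]
This is a convex combination.  Each $w$ with non-zero coefficient is charged, so
lies in $W_I$, and hence $gw\in g_1P_I$.  As $u(g)$ is the maximum, $gv\in Z$.  Thus
$Z(PvP)\subseteq Z$.  As $Z$ is closed, (G3) shows that
$ZP_{\{\alpha\}}\subseteq Z$ whenever $s_\alpha$ occurs in a reduced expression of
$v$.  Letting $v$ vary, this holds for every $\alpha\in I$.  So $ZP_I\subseteq Z$,
that is, $u$ is constant on $g_1P_I$.  As $\omega$ and $g_1$ were arbitrary, the
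result follows.
\end{proof}

\begin{proof}[Proof that (\ref{main:three}) implies (\ref{main:one})]
If $G=MP_I$ then $\Phi$ is constant, by Lemma~\ref{lem:boundary} and
Proposition~\ref{prop:factor}.  By (\ref{eq:equiv}) its value is a fixed vector in
$C$.  So $G\dc M$ has the fixed point property, and
Proposition~\ref{prop:equiv} completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}

At one extreme, if $M$ is finite then every $w\in W$ is charged, as
$\lambda_w(w,e)\geq1/|M|$.  So $P_{I(M)}=G$ and there is a mean, in agreement with
Theorem~\ref{thm:rn}.  At the other extreme, we have the following.

\begin{corollary}
Let $k$ be non-archimedean and let $M$ be a compact open subgroup of $G$.  Then
$\wap(G\dc M)$ has an invariant mean if and only if $G=MP$.
\end{corollary}
\begin{proof}
Here $\lambda$ is a restriction of a Haar measure of $G$, so by (G2) only the
identity of $W$ is charged, and $I(M)=\emptyset$.
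\end{proof}

For example, in $G=SL_n(\mathbb Q_p)$ with $n\geq2$ there is a mean for
$M=SL_n(\mathbb Z_p)$, but not for an Iwahori subgroup, which has $n!$ orbits on
$G/P$.  When $n=2$ the latter hypergroup is $D_p$, see \cite{im}, and the two orbits
account for the two-dimensional representation in Theorem~\ref{thm:counter}.

\subsection{Rank one}

\begin{corollary}
Suppose that $G$ has $k$-rank one, and let $M$ be a compact subgroup.  Then
$\wap(G\dc M)$ has an invariant mean if and only if the action of $M$ on $G/P$ is
transitive or has a finite orbit.
\end{corollary}
\begin{proof}
The complement of $N^-P/P$ in $G/P$ is a single point.  So $I(M)$ is non-empty
exactly when the $M$-invariant probability measure on some orbit has an atom, that
is, when some orbit is finite.  In this case $P_{I(M)}=G$, and otherwise
$P_{I(M)}=P$.
\end{proof}

This shows that the existence of a mean is not monotone in $M$.  Let $G=SO(4,1)$,
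so that $G/P$ is the sphere $S^3$, and consider
\[ SO(2)\times\{1\}\ \subseteq\ SO(2)\times SO(2)\ \subseteq\ SO(4). \]
The first group has a fixed point and the last is transitive, so both give
hypergroups with an invariant mean.  The orbits of the middle group are circles and
tori, so it does not.

\subsection{Higher rank}

A circle can be enough to destroy the mean.  Let
$G=SL_2(\mathbb R)\times SL_2(\mathbb R)$, so that $G/P$ is a product of two
projective lines, and let $M$ be the diagonal copy of $SO(2)$.  The invariant
measure on any orbit of $M$ projects to a non-atomic measure on each factor, so
$I(M)=\emptyset$.  As $M$ is not transitive on the product, there is no mean.  If
instead $M=SO(2)\times\{1\}$, then $I(M)$ consists of the simple root of the second
factor, and $G/P_{I(M)}$ is the first projective line, so there is a mean.

Finally, let $G=SL_n(\mathbb R)$, and let $M$ be connected and act irreducibly on
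$\mathbb R^n$.  Take $P$ to be upper triangular, and let $P_J$ be the stabiliser of
the first coordinate line, so that $N^-P_J$ is the set of matrices with non-zero
$(1,1)$ entry.  For $g,h\in G$, the $(1,1)$ entry of $gmh$ is a real-analytic
function of $m\in M$, which by irreducibility is not identically zero.  So it is
non-zero almost everywhere, and hence $I(M)\subseteq J$.  It follows that there is
no mean unless $M$ is transitive on projective space.  For example, there is none
for the irreducible copy of $SO(3)$ in $SL_5(\mathbb R)$.

\begin{thebibliography}{99}

\bibitem{bjm} J.~F. Berglund, H.~D. Junghenn, P. Milnes,
\emph{Analysis on semigroups}, Wiley, New York, 1989.

\bibitem{bh} W.~R. Bloom, H. Heyer, \emph{Harmonic analysis of probability measures
on hypergroups}, de Gruyter, Berlin, 1995.

\bibitem{bor} A. Borel, \emph{Linear algebraic groups}, second edition,
Springer, New York, 1991.

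\bibitem{bt} F. Bruhat, J. Tits, Groupes r\'eductifs sur un corps local I,
\emph{Publ. Math. IH\'ES} 41 (1972), 5--251.

\bibitem{dd} B. Das, M. Daws, Quantum Eberlein compactifications and invariant
means, \emph{Indiana Univ. Math. J.} 65 (2016), 307--352.

\bibitem{fur} H. Furstenberg, A Poisson formula for semi-simple Lie groups,
\emph{Ann. of Math.} 77 (1963), 335--386.

\bibitem{god} R. Godement, Les fonctions de type positif et la th\'eorie des
groupes, \emph{Trans. Amer. Math. Soc.} 63 (1948), 1--84.

\bibitem{gro} A. Grothendieck, Crit\`eres de compacit\'e dans les espaces
fonctionnels g\'en\'eraux, \emph{Amer. J. Math.} 74 (1952), 168--186.

\bibitem{hum} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{im} N. Iwahori, H. Matsumoto, On some Bruhat decomposition and the
structure of the Hecke rings of $p$-adic Chevalley groups,
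\emph{Publ. Math. IH\'ES} 25 (1965), 5--48.

\bibitem{jew} R.~I. Jewett, Spaces with an abstract convolution of measures,
\emph{Adv. Math.} 18 (1975), 1--101.

\bibitem{las} R. Lasser, Almost periodic functions on hypergroups,
\emph{Math. Ann.} 252 (1980), 183--196.

\bibitem{lin} J. Lindenstrauss, On operators which attain their norm,
\emph{Israel J. Math.} 1 (1963), 139--148.

\bibitem{mar} G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups},
Springer, Berlin, 1991.

\bibitem{na} I. Namioka, E. Asplund, A geometric proof of Ryll-Nardzewski's fixed
point theorem, \emph{Bull. Amer. Math. Soc.} 73 (1967), 443--445.

\bibitem{rn} C. Ryll-Nardzewski, On fixed points of semigroups of endomorphisms of
linear spaces, in \emph{Proc. Fifth Berkeley Sympos. Math. Statist. and
Probability}, Vol.~II, Part~1, University of California Press, 1967, 55--61.

\bibitem{ska} M. Skantharajah, Amenable hypergroups,
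\emph{Illinois J. Math.} 36 (1992), 15--46.

\bibitem{tah} N. Tahmasebi, \emph{Some geometric properties on Banach spaces
associated to hypergroups}, PhD thesis, University of Alberta, 2015.

\bibitem{tro} S.~L. Troyanski, On locally uniformly convex and differentiable norms
in certain non-separable Banach spaces, \emph{Studia Math.} 37 (1971), 173--180.

\bibitem{vee} W.~A. Veech, Weakly almost periodic functions on semisimple Lie
groups, \emph{Monatsh. Math.} 88 (1979), 55--68.

\bibitem{wol} S. Wolfenstetter, Weakly almost periodic functions on hypergroups,
\emph{Monatsh. Math.} 96 (1983), 67--79.

\end{thebibliography}

\end{document}
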